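# Gravitational dependence of single-defect hysteresis beyond the small-slope approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the energy dissipated when a vertical plate carrying one smooth chemical defect is withdrawn from a liquid and immersed again. The Young–Laplace equation is kept fully nonlinear. The shape and strength of the defect and the contact angle are arbitrary within partial wetting, and the interface may overhang. For a defect of size $d$ small compared with the capillary length $l_c$, we prove that the hysteresis is $A\ln(l_c/d)+B+o(1)$, and we express both constants through minimal surfaces without gravity. The capillary rise on the plate contributes no power of $l_c$.

---

A contact line that crosses a chemical blemish can be caught, stretched and released with a loss of energy [1]. Joanny and de Gennes modelled this by balancing a prescribed pinning force against a linear spring [2]. Andersen and Jensen included gravity, assuming small slopes and a force that depends on a single height [3]. They found a logarithmic dependence on gravity for an isolated defect, and a dependence $(\rho g)^{-1/2}$ for a defect on a plate. The linear elasticity at any contact angle is now known [4], and nonlinear corrections have been studied perturbatively [5].

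The closest rigorous work is that of Feldman and Kim on the Bernoulli problem, a small-angle model without gravity. They label single-defect solutions by their far-field coefficients [6], and derive the pinning interval of dilute periodic arrays from the extremal coefficient [7]. We borrow this labelling and the strategy of joining inner solutions to outer barriers. A plate with gravity is treated in [8], but with the hysteresis given as an input. We know of no earlier derivation of the loop of a defect in the nonlinear theory.

Here we give such a derivation, up to an error that tends to zero. For a strong defect the slopes near the defect stay of order one however small it is, so the linear theory does not apply there. Nevertheless, gravity acts only through one explicit spring constant.

The plate is the plane $x=0$, the liquid fills a region $\Omega\subset\{x>0\}$, and $z$ is the height above the bath. With $\gamma$ the surface tension, we measure lengths, forces and energies in units of $d$, $\gamma d$ and $\gamma d^2$. Gravity enters through
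$$\varepsilon=\sqrt2\,d/l_c,\qquad l_c=\sqrt{2\gamma/\rho g}.$$
The clean plate has contact angle $\theta\in(0,\pi)$ and meniscus $\Omega_0=\{z<h_0(x)\}$. Put $\sigma=\sin\theta$ and $r=(x^2/\sigma^2+y^2)^{1/2}$. The defect is centred at height $z_d=h_0(0)+t$, and the cosine of the local Young angle is
$$\beta=\cos\theta+q(y,z-z_d).$$
We assume only that $q$ is smooth and supported in the unit disc, and that $|\beta|<1$.

Let $\Sigma$ be the free surface, $N$ its normal pointing out of the liquid, $\mathcal K$ the sum of its principal curvatures (positive for a drop), and $W$ the wetted part of the plate. An *equilibrium* has a smooth, properly embedded $\Sigma$ with
$$\mathcal K=-\varepsilon^2z\ \text{ on }\Sigma,\qquad N_x=\beta\ \text{ on the contact line}.\tag{1}$$
We also require that, for each $\eta>0$, the part of $\Omega\,\triangle\,\Omega_0$ where $|z-h_0|>\eta$ is bounded. The force is the extra weight lifted,
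$$F=\varepsilon^2\left(|\Omega\setminus\Omega_0|-|\Omega_0\setminus\Omega|\right).$$

The spring constant comes from the linear response. In the variables $(\hat x,\hat y,\hat r)=\varepsilon(x,y,r)$, the linearization of (1) about $h_0$ is
$$L=-\partial_{\hat x}\cos^3\!\varphi\,\partial_{\hat x}-\cos\varphi\,\partial_{\hat y}^2+1,\qquad B=-\sigma^3\partial_{\hat x}\big|_{\hat x=0},$$
where $\varphi$ is the slope angle of the meniscus. Let $G$ be the decaying solution of $LG=0$, $BG=\delta(\hat y)$. Integration gives $\int G=1$. After subtracting a cut-off logarithm from $G$, we are left with a coercive problem with data in $L^p$ for all $p<2$. Hence
$$G=\frac{c(\theta)-\ln\hat r}{\pi\sigma^2}+O(\hat r^{3/4})\qquad(\hat r\to0).\tag{2}$$

To find $c(\theta)$, use the arclength $\alpha$ along the meniscus. Then $\cos\varphi=1-2\,\mathrm{sech}^2\alpha$, and the plate is at $\tanh\alpha=\tau=\sqrt{(1+\sigma)/2}$. A normal displacement of wave number $\xi$ obeys $n''=(\nu^2-6\,\mathrm{sech}^2\alpha)n$, with $\nu=\sqrt{1+\xi^2}$. The decaying solution is $e^{-\nu\alpha}(3\tanh^2\alpha+3\nu\tanh\alpha+\nu^2-1)$. The vertical displacement is $n/\cos\varphi$, which gives the known stiffness [4]
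$$e(\xi)=\sigma^2\left[\nu-\frac{3(1-\tau^2)(\nu+2\tau)}{\nu^2+3\nu\tau+3\tau^2-1}\right]+4\sigma\tau(1-\tau^2).$$
Since $G(0,\hat y)=\pi^{-1}\int_0^\infty\cos(\xi\hat y)\,d\xi/e(\xi)$, comparison with $K_0$ yields
$$c(\theta)=\ln2-\gamma_E+\int_0^\infty\left(\frac{\sigma^2}{e(\xi)}-\frac1\nu\right)d\xi,$$
with $\gamma_E$ Euler's constant. We write
$$\Lambda=\frac{\ln(1/\varepsilon)+c(\theta)}{\pi\sigma^2},\qquad\lambda(r)=\frac{\ln r}{\pi\sigma^2}.\tag{3}$$
The spring constant is $1/\Lambda$.

We now define the hysteresis. We show below that for each $t$ there is a greatest equilibrium $\Omega^+(t)$, which recedes relative to the plate as $t$ increases. It is the state followed on withdrawal by a liquid that recedes no further than it must, as in the no-passing rule [9]. The least equilibrium $\Omega^-(t)$ is followed on immersion. With $F^\pm(t)$ their forces,
$$H=\int_{-\infty}^{\infty}\left[F^+(t)-F^-(t)\right]dt.\tag{4}$$

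The result is stated in terms of a problem without gravity. In *defect coordinates*, whose origin is the centre of the defect, put
$$P_{k,s}=-x\cot\theta+s-k\lambda(r).$$
A *profile* with data $(k,s)$ is a smooth solution of $\mathcal K=0$, $N_x=\beta$ with the following properties.

- Its free surface is compact over each bounded range of $r$.
- For large $r$ it is the region below a graph $u$, with $u-P_{k,s}\to0$ and $\nabla u\to(-\cot\theta,0)$.
- It is embedded, except that two arcs of its contact line may touch with their wet sides facing each other.

Let $S$ be the set of data of all profiles. Planes that miss the defect give points with $k=0$. Define
$$f_+=\sup_{S}k,\qquad s^*(k)=\sup_{(k,s)\in S}s,\qquad s_*=\inf_{(f_+,s)\in S}s,$$
$$b_+=\int_0^{f_+}s^*(k)\,dk-f_+s_*,\tag{5}$$
with $b_+=0$ if $f_+=0$. Reflecting $z$ and exchanging liquid and vapor replaces $(\theta,q(y,z),t,F)$ by $(\pi-\theta,-q(y,-z),-t,-F)$ and leaves $\Lambda$ unchanged. Let $f_-$ and $b_-$ be the constants of this reflected problem.

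**Theorem.** *The constants $f_\pm$ and $b_\pm$ are finite, and the extremal forces $f_\pm$ are attained by profiles. As $\varepsilon\to0$ with $\theta$ and $q$ fixed,*
$$\boxed{H=\tfrac12\left(f_+^2+f_-^2\right)\Lambda+b_++b_-+o(1).}\tag{6}$$

By the reflection, it suffices to prove that $\int F^+dt=\frac12f_+^2\Lambda+b_++o(1)$. We do so in six steps. Throughout, $\varepsilon$ is small, and constants are independent of $\varepsilon$ and $t$ unless stated otherwise.

*(i)* We first construct outer barriers. For small $c_0>0$, the function $\omega=\exp[-c_0(\hat x+\sqrt{1+\hat y^2})]$ satisfies $L\omega\ge\omega/2$ and $B\omega=c_0\sigma^3\omega$. By the maximum principle, $|G|\le C\omega$ for $\hat r\ge1$. The function
$$\psi=\hat r^{-1/2}\left(1+\frac{\hat x}{6\sigma\hat r}\right)$$
has Laplacian at least $\hat r^{-5/2}/8$ in the variables $(\hat x/\sigma,\hat y)$, and $B\psi=-\sigma^2\hat r^{-3/2}/6$. Take a cutoff $\chi$ near the origin and a large $M$. Then $\Psi=M\omega-\chi\psi$ obeys
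$$L\Psi\ge c\,\hat r^{-5/2}\omega,\qquad B\Psi\ge c\,\hat r^{-3/2}\omega.$$
For $k$ in a bounded set, define
$$w_k^\pm=h_0+kG\pm\varepsilon^{1/2}\Psi .$$

Schauder estimates give $|\nabla^i(w^\pm_k-h_0)|\le Cr^{-i}\omega^{2/3}$ for $r\ge1$ and $i=1,2$. The nonlinear terms in (1) are therefore $O(r^{-3}\omega)$ in the interior and $O(r^{-2}\omega)$ on the plate. The margins supplied by $\Psi$ are $cr^{-5/2}\omega$ and $cr^{-3/2}\omega$. So, for $r$ beyond a fixed radius, the graph of $w_k^+$ satisfies $\mathcal K\ge-\varepsilon^2z$ and $N_x\ge\cos\theta$, and that of $w_k^-$ satisfies the reverse inequalities.

By (2), in defect coordinates,
$$w_k^\pm=P_{k,\,k\Lambda-t}+O(r^{-1/2}+\varepsilon^{1/2}),\qquad1\le r\le\varepsilon^{-1/4}.\tag{7}$$
Since $\int G=1$, we also have
$$\varepsilon^2\int_{r\ge R}(w_k^\pm-h_0)\,dx\,dy=k+O(\varepsilon^{1/2}),\qquad 1\le R\le\varepsilon^{-1/4}.\tag{8}$$

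*(ii)* Next we bound all equilibria by comparison. Let $w$ be locally a minimum of smooth functions whose graphs satisfy $\mathcal K\ge-\varepsilon^2w$, and $N_x\ge\beta(y,z)$ for all $z>w(0,y)$. Assume $\liminf(w-h_0)\ge0$ at infinity. Then every equilibrium lies below $w$.

Indeed, otherwise $z-w$ has a positive maximum on $\overline\Omega$, where $\Sigma$ touches a raised copy of the graph from below. On the plate, the angle condition forces this contact to be tangential, as it is in the interior. At the contact point, then, $\mathcal K_\Sigma\ge-\varepsilon^2w>-\varepsilon^2z$, contrary to (1). The same argument applies on $r\ge R$ if the ordering is known at $r=R$. It also applies to lower barriers.

Taking $w=h_0+\text{const}$ gives
$$\min(t-2,0)\le z-h_0\le\max(t+2,0)\quad\text{on }\Sigma.\tag{9}$$
It also shows that an equilibrium whose contact line misses the defect equals $\Omega_0$. We call an equilibrium *pinned* if it differs from $\Omega_0$.

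For a bound independent of $t$, we put a cap on $w_1^+$. Fix a large $R_1$, let $\tilde r=(r^2+r_*^2)^{1/2}$, and set
$$w_c=\text{const}-x\,\kappa(\tilde r)-\delta\tilde r\qquad(r\le2R_1).$$
Here $\kappa$ decreases from a value $\kappa_1$ on $\tilde r\le2r_*$ to $\cot\theta+\delta$ on $\tilde r\ge R_1$, with $\tilde r|\kappa'|+\tilde r^2|\kappa''|\le\mu$. Choose the parameters in this order: $\kappa_1$ large, $\delta\ll1/R_1$, $\mu\ll\delta$, and $r_*$ small enough for such a $\kappa$ to exist.

The gradient of $w_c$ is bounded in terms of $\kappa_1$ and $\theta$. The Hessian of $\tilde r$ is nonnegative, with trace at least $c/\tilde r$. Hence $\mathcal K\ge(c\delta-C\mu)/\tilde r>0$, which dominates the $O(\varepsilon)$ gravity term. On the plate, $N_x=\kappa/\sqrt{1+\kappa^2+(\partial_yw_c)^2}$ with $|\partial_yw_c|\le\delta$. This exceeds $\cos\theta$ everywhere, and exceeds $\max\beta$ for $|y|\le r_*$.

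By (7), the constant can be chosen so that $w_c<w_1^+$ at $r=R_1$ and $w_c>w_1^+$ at $r=2R_1$. Use $w_c$ inside this annulus, $w_1^+$ outside it, and their minimum on it. Carry out the construction with $\varepsilon/r_*$ in place of $\varepsilon$, and dilate by $1/r_*$. The result is an upper barrier $\overline w$ valid for every $t$. Reflection gives a lower barrier $\underline w$.

Both barriers approach $h_0$ exponentially, so $F$ is finite. They also give
$$|z-h_0|\le C\Lambda\ \text{ on }\Sigma,\qquad |t|\le C\Lambda\ \text{ if }\Omega\text{ is pinned}.\tag{10}$$

*(iii)* We now construct $\Omega^+$. A *subsolution* is a region $A$ that is locally a finite union of smooth regions, transverse to the plate, with $\mathcal K\le-\varepsilon^2z$ and $N_x\le\beta$. We require that it lie below $h_0+Ce^{-cr}$ for some $C,c>0$, which may depend on $A$. Every equilibrium is a subsolution.

Let $N^0(x)$ be the normal of the clean meniscus, and put
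$$J(\Omega)=\int_\Sigma(1-N\cdot N^0)+\varepsilon^2\int_{\Omega\triangle\Omega_0}|z-h_0|-\int_Wq .$$
We have $\operatorname{div}N^0=-\varepsilon^2h_0$, and $N^0_x=\cos\theta$ on the plate. So compactly supported changes of $\Omega$ alter $J$ exactly as they alter the physical energy. The functional is bounded below, and it is lower semicontinuous because $|\beta|<1$. It therefore has a minimizer $\Omega$ among sets of locally finite perimeter that contain $A\cup\{z<\underline w\}$. We claim that $\Omega$ is an equilibrium.

The normal of each smooth piece of this obstacle extends locally to a Lipschitz field $X$, with $|X|\le1$ and with $X_x\le\beta$ on the plate. By the divergence theorem, adding that piece to a competitor costs at most a constant times the added volume. Thus $\Omega$ minimizes the energy in small balls, up to a constant times the volume changed. In three dimensions, such almost-minimizers have a $C^{1,1/2}$ free surface up to the plate and obey Young's law, provided $\beta$ is Lipschitz and $|\beta|<1$ [10].

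Away from the obstacle, (1) holds. Everywhere, $\mathcal K\ge-\varepsilon^2z$ holds weakly. Where $\Sigma$ touches a piece of the obstacle, the strong maximum principle and Hopf's lemma make the two coincide locally. So (1) holds there too, and $\Sigma$ is smooth.

Finally, consider a distant point of $\Omega$ with $z>h_0+\eta$. By the lower density estimate, a small ball around it contributes an amount to $J$ that is bounded below. Such points therefore form a bounded set, and the claim follows.

This equilibrium is *outward minimizing*: no enlargement lowers $J$. We use three consequences.

First, comparison with an added ball bounds the area in a ball of radius $\ell\le1/\varepsilon$ by $C\ell^2$.

Second, the second variation is nonnegative on nonnegative test functions, hence on all test functions. A complete stable two-sided minimal surface in $\mathbb R^3$ is a plane [11]. One that meets the boundary of a half-space at a constant angle is a half-plane [12]. The usual blow-up at a point of nearly maximal scaled curvature, followed by Schauder estimates, now gives
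$$|\nabla^i\mathrm{II}|\le C_i\min(1+|p|,\varepsilon^{-1/2})^{-1-i}.\tag{11}$$
Here $\mathrm{II}$ is the second fundamental form and $p$ is the position in defect coordinates.

Third, gaps of vapor cannot be arbitrarily thin. Between nearly parallel sheets, or between a sheet and the plate, filling part of a thin gap lowers the energy. If two contact lines nearly touch across a wedge of vapor, filling the tip of the wedge lowers it, by the triangle inequality.

Applying the construction to successive unions gives an increasing sequence of outward minimizing equilibria whose forces tend to the supremum. By (11), they converge smoothly. Gaps of vapor do not close, and layers of liquid do not close because the sequence increases. So the limit $\Omega^+(t)$ is an equilibrium. It contains every subsolution, since otherwise a union would produce a larger force. In particular, it is outward minimizing.

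Lowering a subsolution together with the defect preserves its inequalities. Thus $\Omega^+(t)$ decreases with $t$ in defect coordinates.

*(iv)* We can now match the inner and outer regions. Let $\varepsilon_j\to0$ and $t_j\ge-2$, and suppose that $\Omega_j=\Omega^+(t_j)$ is pinned. We show that a subsequence converges smoothly, in defect coordinates, to a profile with data $(k,s)$, and that
$$k_j:=\frac{t_j+s}{\Lambda_j}\to k,\qquad F^+(t_j)=k_j+o(1/\Lambda_j).\tag{12}$$

The first task is to prove that only one sheet leaves the defect. Let $B_\ell$ be the ball of radius $\ell$ about the origin, and put
$$\Theta(\ell)=\frac{|\Sigma\cap B_\ell|-\cos\theta\,|W\cap B_\ell|}{\ell^2},\qquad\Theta_*=\frac\pi2(1-\cos\theta).$$
Apply the divergence theorem on $\Sigma\cap B_\ell$ to the field $p$. The defect contributes the bounded term $\int_W\operatorname{div}(qp)$, and $|\mathcal K|\le C\varepsilon$. Integrating in $\ell$ gives, for $2\le\ell<\ell'\le\varepsilon^{-1/2}$,
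$$\Theta(\ell')-\Theta(\ell)=\int_{\Sigma\cap(B_{\ell'}\setminus B_\ell)}\frac{(p\cdot N)^2}{|p|^4}+O(\ell^{-2}+\varepsilon^{1/2}).\tag{13}$$
By (10), within $B_{\varepsilon^{-1/2}}$ the surface lies within $C\Lambda$ of the plane $z=-x\cot\theta$. Filling this slab and using outward minimality gives $\Theta(\varepsilon^{-1/2})\le\Theta_*+o(1)$.

Consider rescalings $\Sigma_j/\ell_j$, with $\ell_j\to\infty$ and $\ell_j\le\varepsilon_j^{-1/4}$, for which the integral in (13) tends to zero on compact annuli. By (11), a subsequence converges away from the origin to a smooth minimal cone, counted with multiplicity. The cone consists of half-planes and copies of the plate.

The cone is not empty. The function $|p|^2+C\varepsilon^{-1/2}x$ is strictly subharmonic on $\Sigma\cap B_{\varepsilon^{-1/2}}$ and increases inward from the contact line. So the component of $\Sigma$ through the defect must leave this ball.

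Give each half-plane weight $\frac12$ and each copy of the plate weight $1$. If the total weight is at least $1$, the cone has
$$\Theta\ge\pi\,[1-\max(\cos\theta,0)]>\Theta_*,$$
which is impossible. The cone is thus a single half-plane, with $\Theta=\Theta_*$. It bounds a liquid wedge of opening $\theta$, which by (9) lies in $z\le-x\cot\theta$ and so equals that wedge.

Pass to a subsequence along which $\Theta_j(2^n)$ converges for every $n$. By (13), these limits converge as $n\to\infty$, and the preceding argument applies to sufficiently slowly growing $\ell_j$. Their limit is therefore $\Theta_*$. By (13) again, the argument now applies to every sequence $\ell_j\to\infty$ with $\ell_j\le\varepsilon_j^{-1/4}$.

Together with (10), this yields a fixed $R$ with two properties. Over $R\le r\le\varepsilon_j^{-1/5}$, the region $\Omega_j$ is the region below a graph $u_j$ of bounded gradient. Over $r\le R$, its free surface stays in a fixed ball.

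By (11), a subsequence converges smoothly to an immersed minimal surface obeying Young's law. Every component is noncompact, by the maximum principle for $x$, and so joins the single outer sheet. Two tangent sheets would coincide, by the maximum principle, and this coincidence would extend to the outer sheet. A sheet tangent to the plate is excluded in the same way. The only remaining self-contact is between contact lines, and by (iii) it must be across the liquid.

Let $u=\lim u_j$ and $v=u+x\cot\theta$. Then $\nabla v\to0$ at infinity, and $v\le2$ by (9). The positive function $3-v$ solves a linear equation in divergence form with zero conormal derivative, whose coefficients tend to those of $\Delta_\sigma=\sigma^3\partial_x^2+\sigma\partial_y^2$.

By even reflection and Harnack's inequality, its normalized dilations converge to positive harmonic functions on the punctured plane. These are constant, so $v=O(r^{1/10})$. Schauder estimates then give $\Delta_\sigma v=O(r^{-14/5})$, and $\partial_xv=O(r^{-9/5})$ on the plate. Subtracting the Neumann potential of these integrable sources leaves a harmonic function of sublinear growth. Hence $v=s-k\lambda(r)+o(1)$, and the limit is a profile.

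To prove (12), fix $\eta>0$. Enlarge $R$ so that $|u-P_{k,s}|$ and the error in (7) are below $\eta$ for $r\ge R$ and large $j$. Define $k_j^\pm$ by
$$k_j^\pm[\Lambda_j-\lambda(R)]-t_j=s-k\lambda(R)\pm3\eta.\tag{14}$$
These numbers are bounded by (10), with a bound independent of $R$ for large $j$. At $r=R$ the surface lies between $w^-_{k_j^-}$ and $w^+_{k_j^+}$. By (ii), it does so for all $r\ge R$.

Letting $j\to\infty$ and then $r\to\infty$ shows that every limit point of $t_j/\Lambda_j$ equals $k$. Equation (14) then gives $(k_j^\pm-k_j)\Lambda_j\to\pm3\eta$. As $\eta$ is arbitrary, (8) and (10) prove (12). By (7), we also obtain
$$u_j-P_{k_j,s}\to0\quad\text{uniformly on }\varepsilon_j^{-1/40}\le r\le\varepsilon_j^{-1/5}.\tag{15}$$

*(v)* An error $o(1)$ in $H$ requires the largest force to within $o(1/\Lambda)$, which compactness alone does not give. We obtain it by transferring a state from one value of gravity to another.

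Start either from the sequence in (iv), or from one fixed profile with $k_j=k$ and any sequence $\varepsilon_j\to0$. In both cases (15) holds. We claim that there are
$$k_j'=k_j-o(1/\Lambda_j),\qquad s_j'=s-o(1)$$
such that, for large $j$ and *every* $\varepsilon'\le\varepsilon_j$, the problem with gravity $\varepsilon'$ has a subsolution with
$$t'=k_j'\Lambda(\varepsilon')-s_j',\qquad F=k_j'+O(\varepsilon'^{1/2}).\tag{16}$$

Write $\varepsilon=\varepsilon_j$ and $\ell=\varepsilon^{-1/20}$. On the part $r\le2\ell$ of the surface, choose a field $Z$ with uniformly bounded derivatives and $Z\cdot N=1$. Take it parallel to the plate near the contact line, and vertical for large $r$. Displace the surface by $\varepsilon^{1/2}nZ$, where
$$n=1+|p|^2+M\ell^2x>0 .$$

Since $|\mathcal K|+|\nabla\mathcal K|\le C\varepsilon$, we have $\Delta_\Sigma n=4+O(\varepsilon\ell^2)$. The first variation of $\mathcal K$ is
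$$-\Delta_\Sigma n-|\mathrm{II}|^2n+O(\varepsilon\ell^3)\le-3 .$$
On the contact line, the first variation of $N_x-\beta$ is
$$-e_x\cdot\nabla_\Sigma n+O(n)=-M\ell^2(1-\beta^2)+O(\ell^2),$$
which is at most $-\ell^2$ for large fixed $M$. Second-order terms in the displacement are $O(\varepsilon\ell^6)=o(\varepsilon^{1/2})$. The displaced surface therefore satisfies
$$\mathcal K\le-\varepsilon^{1/2},\qquad N_x\le\beta.\tag{17}$$
It is embedded: the displacement tends to zero, gaps of vapor are bounded below, and gaps of liquid only widen. The gravity term for $\varepsilon'$ is $O(\varepsilon')$, so (17) is a subsolution inequality for that problem.

It remains to attach the outer barrier. On $\ell^{1/2}\le r\le\ell$, let $\eta_j\to0$ be a positive bound for the error in (7) plus the distance of the displaced graph from $P_{k_j,s}$. Put
$$k_j'=k_j-\frac{4\eta_j}{\lambda(\ell^{1/2})},\qquad s_j'=s-6\eta_j.$$
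Then $P_{k_j',s_j'}-P_{k_j,s}$ equals $-2\eta_j$ at $r=\ell^{1/2}$ and $2\eta_j$ at $r=\ell$. So $w^-_{k_j'}$, taken at $(\varepsilon',t')$, lies below the displaced graph at the inner radius and above it at the outer radius.

Use the displaced region inside this annulus, the region below $w^-_{k_j'}$ outside it, and their union on it. This is a subsolution, and (8) gives its weight. Since $\lambda(\ell^{1/2})\sim\Lambda_j/40$, the claim is proved.

*(vi)* We finally integrate the force. Write $f=f_+$. By (9), $F^+=0$ for $t<-2$. By (12) and a subsequence argument, $\Lambda F^+-t$ is uniformly bounded over pinned states with $t\ge-2$. So the interval $|t|\le2$ contributes $O(1/\Lambda)$.

For $t>2$, the state contains $\Omega_0$, and it is pinned exactly when $F^+>0$. By the monotonicity in (iii), these values of $t$ form an interval with endpoints $2$ and $T$. We set $T=2$ if there are none.

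Applying (16) to a fixed profile with $k>0$, with $\varepsilon'=\varepsilon$, gives
$$T\ge k\Lambda-s-o(1).\tag{18}$$
By (10), $f$ is therefore finite.

Conversely, take pinned states with $t_j=T_j-o(1)$, and a subsequence as in (iv). If $k_j'>0$, fix $j$ and let $\varepsilon'\to0$ in (16). The greatest equilibria above these subsolutions are pinned, and by (iv) they produce a profile with force at least $k_j'$. Hence $k_j'\le f$ in every case, and
$$T_j=k_j\Lambda_j-s+o(1)\le f\Lambda_j-s+o(1).\tag{19}$$

If $f=0$, this shows that $T$ is bounded, and $\int F^+dt=o(1)$ as required. If $f>0$, then (18) forces the limit profile in (19) to have $k=f$. Comparing (19) with (18) for all profiles of force $f$ gives $s=s_*$. Thus $f$ and $s_*$ are attained, and
$$T=f\Lambda-s_*+o(1).\tag{20}$$

Define the bounded function $m_\varepsilon(k)=\Lambda F^+(k\Lambda)-k\Lambda$ for $2<k\Lambda<T$. Then
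$$\int F^+dt=\frac{T^2}{2\Lambda}+\int_{2/\Lambda}^{T/\Lambda}m_\varepsilon(k)\,dk+o(1).\tag{21}$$
Fix any sequence $\varepsilon\to0$, and let $\underline m=\liminf m_\varepsilon$. For $0<k<f$, (12) shows that every limit point $m$ of $m_\varepsilon(k)$ has $(k,m)\in S$. So $\limsup m_\varepsilon(k)\le s^*(k)$.

For the opposite inequality, take any $(k,s)\in S$ and $0<\tilde k<k$. By (v) and monotonicity, $\Omega^+(\tilde k\Lambda)$ contains that profile over $r\le\varepsilon^{-1/20}$. Given $\eta$, choose $R$ as in (iv); it does not depend on $\tilde k$. The lower barrier defined by (14), with $t=\tilde k\Lambda$, lies below this state at $r=R$ and hence beyond. By (8) and (10),
$$\underline m(\tilde k)\ge s-(k-\tilde k)\lambda(R)-3\eta .$$
It follows that $\liminf_{\tilde k\uparrow k}\underline m(\tilde k)\ge s^*(k)$, so $\underline m\ge s^*$ at every Lebesgue point of $\underline m$. Thus $m_\varepsilon\to s^*$ almost everywhere on $(0,f)$. Dominated convergence in (21), together with (20), gives
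$$\int F^+dt=\tfrac12f^2\Lambda-fs_*+\int_0^fs^*(k)\,dk+o(1).$$
This proves (6). ∎

To see what (6) predicts, let $F_\pm^{\max}=\gamma d f_\pm$ and restore units. For two values of gravity, both with $d\ll l_c$,
$$H(g_1)-H(g_2)=\frac{(F_+^{\max})^2+(F_-^{\max})^2}{4\pi\gamma\sin^2\theta}\,\ln\frac{g_2}{g_1}+o(\gamma d^2).\tag{22}$$
The shape of the defect enters only through the two extremal forces. The $(\rho g)^{-1/2}$ dependence proposed in [3] for a plate is absent. The capillary rise $h_0(0)\propto l_c$ merely shifts the origin of $z_d$, and so drops out of the loop area.

The extremal forces can be estimated directly. Balancing the vertical surface tension on a profile over $r\le R$, and letting $R\to\infty$, gives $k=\int_W\partial_zq$. Hence
$$f_+\le\iint\max(\partial_zq,0)\,dy\,dz.\tag{23}$$

For a lower bound, write $q=aq_1$ and fix a height $z_0$. Let $v_1$ and $v_2$ be the Neumann potentials with
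$$\Delta_\sigma v_1=0,\qquad-\sigma^3\partial_xv_1|_{x=0}=q_1(y,z_0),$$
$$\Delta_\sigma v_2=(1+r^2)^{-5/4},\qquad\sigma^3\partial_xv_2|_{x=0}=(1+y^2)^{-3/4}.$$
Consider the graph of $-x\cot\theta+z_0+av_1+Ma^2v_2$. Its nonlinear errors are $O(a^2(1+r)^{-3})$ in the interior and $O(a^2(1+r)^{-2})$ on the plate. For $M$ large and then $a$ small, it satisfies (17) on $r\le2\ell$ as $\varepsilon\to0$. It can thus replace the displaced surface in (v). Since $T/\Lambda\to f_+$, we obtain
$$f_+\ge\max_{z_0}\int q(y,z_0)\,dy-O(a^2).\tag{24}$$

Now suppose $q\ge0$ and $q\not\equiv0$. A subsolution for a small multiple of $q$ is also one for $q$, so $f_+>0$ at any strength. Every equilibrium contains $\Omega_0$, so $f_-=0$. Every such defect therefore has a hysteresis that diverges logarithmically as gravity vanishes.

If, in addition, $q$ increases in $z$ for $z<0$ and decreases for $z>0$, then (23) and (24) give $f_+=\int q(y,0)\,dy+O(a^2)$. This is the pinning force assumed in the linear theories [2,3]. As a check on the constant term, insert for $S$ the parabola $k=f(1-s^2/R^2)$ postulated in [3]. Equations (5) and (6) give $H=\frac12f^2\Lambda+\frac23fR+o(1)$. These are the two terms of Eq. (10) of [3] that survive for a soft spring, with the spring constant replaced by $1/\Lambda$.

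<u>*Conclusion:*</u> For a smooth chemical defect of any shape and strength on a vertical plate, the nonlinear hysteresis loop obeys the two-term law (6). Gravity enters only through the explicit compliance (3), and the remaining constants belong to a minimal surface problem without gravity. For strong defects these constants are characterized by (5), though not in closed form, and we have no rate for the $o(1)$ remainder. Sharp-edged and topographic defects are not covered.
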